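# A short proof that $C_p(X)$ is hereditarily $D$ for every Lindelöf $\Sigma$-space $X$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Gruenhage's theorem that every subspace $Y$ of $C_p(X)$ is a $D$-space when $X$ is a Lindelöf $\Sigma$-space. The closed discrete set is built in one pass through the finite subsets of $Y$ in colexicographic order, with finitely many points chosen at each stage. The proof uses no elementary submodels, no inner recursion of length $\omega$, and no induction on cardinality.

## 1. Introduction

A *neighborhood assignment* on a space $Y$ gives each $y\in Y$ an open set $N(y)\ni y$. For $A\subseteq Y$ write $N(A)=\bigcup_{y\in A}N(y)$. The space $Y$ is a *$D$-space* if for every such $N$ there is a closed discrete $D\subseteq Y$ with $N(D)=Y$.

A space $X$ is *Lindelöf $\Sigma$* if it has a cover $\mathcal K$ by compact sets and a countable family $\mathcal F$ of subsets with the following property: whenever $K\in\mathcal K$ and $V\supseteq K$ is open, some $F\in\mathcal F$ satisfies $K\subseteq F\subseteq V$. We write $C_p(X)$ for the space of continuous real functions on $X$ with the topology of pointwise convergence, and $[S]^{<\omega}$ for the family of finite subsets of $S$.

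**Theorem** (Gruenhage [4, Proposition 2.7]). *If $X$ is a Lindelöf $\Sigma$-space, then every subspace of $C_p(X)$ is a $D$-space.*

### Previous proofs

Buzyakova [2] proved the theorem for compact $X$. Gruenhage [4] proved the general case, answering a question of Matveev. The theorem implies Baturov's result [1] that extent equals Lindelöf degree for subspaces of these function spaces.

Tkachuk [8] later gave what has become the standard route: $C_p(X)$ is *monotonically monolithic*, and every monotonically monolithic space is hereditarily $D$. Peng [6] showed that weakly monotonically monolithic spaces are $D$. Guo and Junnila [5] gave a related approach to $D$-spaces through thick covers.

The proofs known to me have two parts. The short part is a compactness argument in $C_p(X)$. It attaches to each finite set of chosen points countably many sets that must be covered if $D$ is to stay closed. The long part constructs $D$. Its difficulty is that each new point creates requirements jointly with every finite set of old points, and meeting these requirements adds further points.

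In [4] this difficulty is handled by three nested constructions:

1. a recursion of length $\omega$ inside a countable elementary submodel, which closes off a countable set (Proposition 2.4);
2. an induction on cardinality, with its own transfinite recursion, which closes off an arbitrary set (Proposition 2.3);
3. an outer transfinite recursion, which exhausts the space (Proposition 2.2 and Lemma 2.1).

Closed discreteness has to be checked at each level. The later treatments isolate useful abstract hypotheses, but to my knowledge they also rest on closing off infinite sets by transfinite induction.

### What is new

We replace all three constructions by **one recursion in which every stage is finite**. The stages are the finite subsets of $Y$, in colexicographic order. The predecessors of any stage form a finite union of families directed by inclusion. Within each infinite such family the requirements are met automatically, and closure commutes with finite unions. So nothing has to be closed off.

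The compactness argument is also streamlined: it uses one finite subcover and the triangle inequality. The whole proof is in Section 2 and invokes no result from the literature.

Two ideas are borrowed. The first is to use countably many sets of the form $\{f: f\in T\subseteq N(f)\}$ for each finite set of functions. This is due to Buzyakova and Gruenhage, and Step 1 is a variant of their argument. The second is to arrange a recursion so that its initial segments are finite unions of well-behaved pieces. This goes back to Davies [3]; see [7] for its development by Jackson and Mauldin, Milovich, and others using trees of elementary submodels. Here the explicit identity (3) takes the place of such a tree.

## 2. The proof

Let $Y\subseteq C_p(X)$, and let $N$ be a neighborhood assignment on $Y$. All closures are taken in $Y$.

Close $\mathcal K$ and $\mathcal F$ under finite unions. This preserves their defining property, and now every finite subset of $X$ lies in a member of $\mathcal K$.

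### Step 1. Tubes

List as $(F_n,\varepsilon_n)$, $n\in\omega$, all pairs consisting of a member of $\mathcal F$ and a positive rational. For finite $c\subseteq Y$ and $n\in\omega$, define a tube around the graphs of the members of $c$, and its core:

$$T(c,n)=\{h\in Y:\ \forall x\in F_n\ \exists g\in c\ \ |h(x)-g(x)|<\varepsilon_n\},$$

$$C(c,n)=\{f\in Y:\ f\in T(c,n)\subseteq N(f)\}.$$

These sets have two properties:

$$\text{if } f\in C(c,n), \text{ then } C(c,n)\subseteq N(f); \tag{1}$$

$$\text{if } A\subseteq Y \text{ and } f\in\overline A, \text{ then } f\in C(c,n) \text{ for some finite } c\subseteq A \text{ and some } n. \tag{2}$$

Property (1) is immediate. To prove (2), choose a finite $P\subseteq X$ and a rational $\varepsilon>0$ such that $N(f)$ contains every $h\in Y$ with $|h-f|<2\varepsilon$ on $P$. Take $K\in\mathcal K$ with $P\subseteq K$.

Since $f\in\overline A$, for each $x\in K$ some $g\in A$ satisfies $|g-f|<\varepsilon$ on $P\cup\{x\}$. By compactness of $K$ and the property of $\mathcal F$, there are a finite set $c$ of these functions and an $F\in\mathcal F$ such that

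$$P\subseteq K\subseteq F\subseteq\bigcup_{g\in c}\{x\in X:|f(x)-g(x)|<\varepsilon\}.$$

Choose $n$ with $(F_n,\varepsilon_n)=(F,\varepsilon)$. The last inclusion says that $f\in T(c,n)$. If $h\in T(c,n)$ and $p\in P$, then for some $g\in c$,

$$|h(p)-f(p)|\le |h(p)-g(p)|+|g(p)-f(p)|<2\varepsilon .$$

Hence $T(c,n)\subseteq N(f)$, which proves (2).

### Step 2. The order of the stages

Fix a well-order $<$ of $Y$. For distinct finite $a,b\subseteq Y$, put $b\prec a$ if the largest element of the symmetric difference $a\mathbin{\triangle}b$ belongs to $a$. This is the colexicographic order: it compares finite sets lexicographically after listing each in decreasing order. Note that $b\subsetneq a$ implies $b\prec a$.

We recall why $\prec$ is a well-order. If it were not, take an infinite descending sequence $a_0\succ a_1\succ\cdots$ with $m=\max a_0$ as small as possible. The maxima of the terms do not increase, so by minimality they all equal $m$. Deleting $m$ from every term then contradicts minimality.

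Sorting the predecessors $b$ of $a$ according to $y=\max(a\mathbin{\triangle}b)$ gives

$$\{b:b\prec a\}=\bigcup_{y\in a}[S_{a,y}]^{<\omega},\qquad\text{where } S_{a,y}=\{z\in Y:z<y\}\cup(a\setminus\{y\}). \tag{3}$$

Indeed, $b\subseteq S_{a,y}$ says exactly that $y$ belongs to $a\setminus b$ and exceeds every element of $b\setminus a$.

### Step 3. The construction

By recursion along $\prec$ we define a finite set $D_a\subseteq Y$ for each finite $a\subseteq Y$. At stage $a$, put

$$D_{\prec a}=\bigcup_{b\prec a}D_b,\qquad U_a=N(D_{\prec a}).$$

Let $\mathcal L_a$ be the finite list consisting of

- the singletons $\{y\}$ with $y\in a$, and
- the cores $C(c,n)$ with $c\subseteq\bigcup_{b\subsetneq a}D_b$ and $n\le|a|$.

From each set in $\mathcal L_a$ that is not contained in $U_a$, choose one point outside $U_a$. Let $D_a$ be the set of chosen points. By this choice and (1),

$$D_a\cap U_a=\emptyset\qquad\text{and}\qquad\bigcup\mathcal L_a\subseteq U_a\cup N(D_a). \tag{4}$$

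Put $D=\bigcup_aD_a$. Every singleton appears on some list, so $N(D)=Y$.

### Step 4. $D$ is closed discrete

**Claim.** $\overline{D_{\prec a}}\subseteq U_a$ for every $a$.

By (3), $D_{\prec a}$ is the union of the finitely many sets

$$A_y=\bigcup\{D_b:b\in[S_{a,y}]^{<\omega}\},\qquad y\in a.$$

So any $f\in\overline{D_{\prec a}}$ belongs to $\overline{A_y}$ for some $y\in a$. If $S_{a,y}$ is finite, then $A_y$ is finite, and $f\in A_y\subseteq U_a$.

Suppose $S_{a,y}$ is infinite. By (2), $f\in C(c,n)$ for some finite $c\subseteq A_y$ and some $n$. Each $g\in c$ belongs to $D_{b_g}$ for some finite $b_g\subseteq S_{a,y}$. Choose a finite $b\subseteq S_{a,y}$ that properly contains every $b_g$ and has at least $n$ elements. Then $C(c,n)\in\mathcal L_b$, and $b\prec a$ by (3). So (4) gives $f\in U_b\cup N(D_b)\subseteq U_a$. This proves the claim.

Now let $f\in Y$, and let $a$ be the first stage with $f\in N(D_a)$. Then $f\notin U_a$, so by the claim

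$$W=N(D_a)\setminus\overline{D_{\prec a}}$$

is an open neighborhood of $f$. It misses $D_b$ for $b\prec a$ by definition. It misses $D_b$ for $b\succ a$ by (4), since then $W\subseteq U_b$. Hence $W\cap D$ is contained in the finite set $D_a$.

Thus every point of the $T_1$-space $Y$ has a neighborhood meeting $D$ in a finite set. So $D$ is closed and discrete. $\blacksquare$

## 3. No generality is lost

This section is not needed for the theorem. It shows that the same argument proves the abstract criteria on which the proofs in [4] and [8] rest.

Following [4], call a set $C$ *$N$-close* if $C\subseteq N(f)$ for every $f\in C$. Steps 2–4 used only (1), (2) and the $T_1$ axiom. Moreover, (2) was needed only for $f\notin N(A)$, because $N(A_y)\subseteq U_a$. So we have proved the following.

**Proposition.** *Let $N$ be a neighborhood assignment on a $T_1$-space $Y$. Suppose there are $N$-close sets $C(c,n)$, for $c\in[Y]^{<\omega}$ and $n\in\omega$, such that every $A\subseteq Y$ satisfies*

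$$\overline A\setminus N(A)\subseteq\bigcup\{C(c,n):c\in[A]^{<\omega},\ n\in\omega\}.$$

*Then $N(D)=Y$ for some closed discrete $D\subseteq Y$.*

**Gruenhage's criterion** [4, Proposition 2.4] assumes a relation $R$ from $Y$ to $[Y]^{<\omega}$ with two properties. First, $f\in\overline A$ implies $fRc$ for some finite $c\subseteq A$. Second, each $R^{-1}(c)\setminus N(c)$ is a countable union of $N$-close sets. Taking these sets as the $C(c,n)$ gives the hypothesis of the proposition.

**Tkachuk's criterion** [8] concerns monotonically monolithic spaces. Such a space has countable families $\{T(c,n):n\in\omega\}$, one for each finite set $c$, such that the sets $T(c,n)$ with $c\subseteq A$ contain a network at every point of $\overline A$. Their cores, defined as in Step 1, satisfy (1) and (2). The same holds in any subspace after intersecting the sets $T(c,n)$ with it. So these spaces are hereditarily $D$.

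Finally, Step 1 used only that $\mathbb R$ is a metric space. The proof therefore applies verbatim to $C_p(X,M)$ for any metric space $M$, separable or not.
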